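\documentclass[11pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mods}{\mathsf{mod}\,}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\rad}{\mathrm{rad}\,}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\arc}{\mathrm{arc}}
\newcommand{\W}{\mathcal{W}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\un}{\mathrm{u}}
\newcommand{\ov}{\mathrm{o}}

\subjclass[2020]{16G20, 05E10 (primary), 06A07, 52C35 (secondary)}
\title{A short proof of the arc model for $\tau$-exceptional sequences in type A}
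\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hanson showed that the $\tau$-exceptional sequences over the preprojective algebra of type A, and over its gentle quotient, are modeled by ``ppo-admissible sequences'' of arcs. We give a short proof which treats both algebras at once. An indecomposable $\tau$-rigid module defines a stability function, which we record as a function on the nodes. A rank count shows that this function splits one block of nodes in two, and the definition of a brick decides which part each node belongs to. No extension groups or lattices of torsion classes are needed. We also prove directly that arcs label the cover relations of the shard intersection order.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns two reduction processes, one from Coxeter combinatorics and one from representation theory.

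The first takes place in Reading's \emph{shard intersection order} \cite{readingSIO}. For the symmetric group, Bancroft \cite{bancroft} described this order by means of \emph{permutation preorders}, which are set partitions with a partial order on their blocks (see also \cite{petersen}). The shards themselves are indexed by \emph{arcs} \cite{reading}. Hanson \cite{hanson} explained how an arc can be used to split a block of a permutation preorder. He called this operation \emph{ppo-reduction}, and called the sequences of arcs which arise by repeating it \emph{ppo-admissible}.

The second belongs to the $\tau$-tilting theory of Adachi, Iyama, and Reiten \cite{AIR}. Jasso \cite{jasso} attached to each $\tau$-rigid module a smaller module category, its \emph{$\tau$-perpendicular category}. Repeating this construction gives the \emph{$\tau$-exceptional sequences} of Buan and Marsh \cite{BM}.

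The bricks over the preprojective algebra $\Pi(A_n)$ and over its gentle quotient $RA_n$ are also indexed by arcs \cite{asai,BCZ}, and the main theorem of \cite{hanson} says that the two processes agree. The proof there first treats $RA_n$. It uses the identification of wide subcategories with shard intersections \cite{enomoto,thomas}, a description of morphisms and extensions by crossings of arcs \cite{HY}, a recursive decomposition of permutation preorders, and an analysis of clockwise-ordered arc diagrams and their shuffles. The result is then carried over to $\Pi(A_n)$ by a theorem of Barnard and Hanson \cite{BaH}, according to which the lattice of torsion classes determines the brick-$\tau$-exceptional sequences. (This description, and all numbered references to \cite{hanson}, follow the arXiv version of March 2023.) Other general comparisons between an algebra and its quotients have since been given in \cite{BHM,kaipel}.

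We give a proof which uses none of these tools. Besides basic Auslander--Reiten theory, it relies only on the three results needed to state the theorem: Jasso's reduction, the brick-$\tau$-rigid correspondence of \cite{DIJ}, and the list of bricks.

Our starting point is that a $\tau$-perpendicular category is a category of semistable modules in the sense of King \cite{king}. This is due to Br\"ustle, Smith, and Treffinger \cite{BST} and to Yurikusa \cite{yurikusa}, and we include the short proof. It has been applied to $\tau$-exceptional sequences in \cite{HT} and to iterated reduction in \cite{STTW}. Thomas \cite{thomas} showed that shards are the stability domains of bricks, and Lemma~\ref{lem:type}(3) below is an elementary relative version of this in type A. Our contribution is the argument of Proposition~\ref{prop:reduction}. It finds the stability function of a $\tau$-rigid module $M$ from a rank count and one inequality for each node, without computing either $M$ or $\tau M$.

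\subsection{Organization and main results}

Section~\ref{sec:combinatorics} recalls arcs and permutation preorders. In Section~\ref{sec:admissibility} we refine a permutation preorder by a function on its nodes, and obtain ppo-reduction as a special case. We then reprove the combinatorial theorem of \cite{hanson}.

\begin{theorem}[Theorem~\ref{thm:covers}; {\cite[Theorem~1.1.2]{hanson}}]\label{thm:A}
If $\Q$ covers $\P$ in the shard intersection order, then $\P$ is the ppo-reduction of $\Q$ by exactly one arc $\gamma$. Intersecting the cone of $\P$ with the shard of $\gamma$ gives the cone of $\Q$.
\end{theorem}

Section~\ref{sec:background} collects the representation theory that we need. In Section~\ref{sec:models} we prove the main theorem. Its proof does not use Theorem~\ref{thm:A}.

\begin{theorem}[Theorem~\ref{thm:main}; {\cite[Theorem~1.1.3]{hanson}}]\label{thm:B}
Over any field, replacing each brick by its arc gives a bijection from the $\tau$-exceptional sequences over $RA_n$ to the ppo-admissible sequences of arcs on $n+1$ nodes. It also gives a bijection from the brick-$\tau$-exceptional sequences over $\Pi(A_n)$ to the same set.
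\end{theorem}

We do not revisit the application of this model to shellability in \cite[Section~6]{hanson}.

\section{Arcs, permutation preorders, and shard intersections}\label{sec:combinatorics}

This section fixes the combinatorial notation. Let $n\geq 1$. The elements of $[n]=\{0,1,\ldots,n\}$ are called \emph{nodes}.

\subsection{Arcs and permutation preorders}

\begin{definition}
An \emph{arc} $\gamma$ consists of two nodes $\ell<r$, its \emph{endpoints}, and a letter $s_i\in\{\un,\ov\}$ for each \emph{interior node} $\ell<i<r$. The letters record whether $\gamma$ passes under or over $i$. For $\ell\leq a<b\leq r$, we write $\gamma[a,b]$ for the arc from $a$ to $b$ whose letters are those of $\gamma$.
\end{definition}

Whenever an arc is named $\gamma$, the symbols $\ell$, $r$, and $s_i$ refer to it. Two nonempty sets of nodes $S,S'$ \emph{overlap} if the intervals $[\min S,\max S]$ and $[\min S',\max S']$ meet.

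\begin{definition}\cite{bancroft}
A \emph{permutation preorder} $\P$ is a partition of $[n]$ together with a partial order $\preceq_\P$ on its blocks, such that overlapping blocks are comparable and the two blocks in any cover relation overlap. The number of blocks is denoted $|\P|$.

We write $\P\leq\Q$ if each block of $\P$ lies in a block of $\Q$ and the resulting map on blocks is order-preserving.
\end{definition}

Thus $\preceq_\P$ is generated by its relations between overlapping blocks. Conversely, given a partition, any way of ordering each pair of distinct overlapping blocks which creates no cycle generates a permutation preorder. So only overlapping pairs matter when we define or compare permutation preorders. The preorder with one block is denoted $\{[n]\}$.

\subsection{The shard intersection order}

The \emph{shard} of an arc $\gamma$ and the \emph{cone} of a permutation preorder $\P$ are the following subsets of $\R^{[n]}$:
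\begin{align*}
\Sigma(\gamma)&=\{x\mid x_\ell=x_r,\ \ x_i\leq x_\ell\text{ if }s_i=\un,\ \ x_i\geq x_\ell\text{ if }s_i=\ov\},\\
\Psi(\P)&=\{x\mid x_i\leq x_j\text{ whenever }i\in S,\ j\in S',\text{ and }S\preceq_\P S'\}.
\end{align*}
(The signs in $\Sigma(\gamma)$ are the ones which match the definition of admissibility; the two letters appear interchanged in \cite[Definition~2.2.1]{hanson}.) By \cite{bancroft}, the map $\Psi$ identifies the poset of permutation preorders with the shard intersection order. As in \cite{hanson}, we take this as the definition of that order.

\section{ppo-admissibility}\label{sec:admissibility}

In this section we recall the notions of admissibility and reduction from \cite[Section~3]{hanson}, and express the latter through functions on the nodes.

\subsection{ppo-admissible arcs}

\begin{definition}
An arc $\gamma$ is \emph{$\P$-admissible} if its endpoints lie in one block $S$ of $\P$, called the \emph{block of $\gamma$}, and each interior node $i$ lying in another block $S'$ satisfies
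\[
s_i=\un\ \text{ if }S'\prec_\P S,\qquad s_i=\ov\ \text{ if }S\prec_\P S'.
\]
The set of these arcs is denoted $\arc_\P$.
\end{definition}

Here $S'$ overlaps $S$, so exactly one of the two cases occurs. Hence an admissible arc with block $S$ amounts to two nodes of $S$ and an arbitrary choice of letters at the nodes of $S$ between them. In particular, $\gamma[a,b]$ is again admissible when $a,b\in S$.

\begin{definition}\label{def:refine}
Let $y\in\R^{[n]}$. The \emph{refinement} $\P^y$ is obtained by splitting each block of $\P$ into the level sets of $y$ on that block. If new blocks $T\subseteq S$ and $T'\subseteq S'$ overlap, we put $T\prec T'$ when $S\prec_\P S'$, or when $S=S'$ and $y$ is smaller on $T$ than on $T'$.
\end{definition}

This lexicographic rule orders every overlapping pair and creates no cycle. So $\P^y$ is a permutation preorder, and $\P^y\leq\P$.

\begin{lemma}\label{lem:refine}
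An arc $\gamma$ is $\P^y$-admissible if and only if it is $\P$-admissible, $y_\ell=y_r$, and each interior node $i$ in its $\P$-block satisfies
\[
y_i\leq y_\ell\ \text{ if }s_i=\un,\qquad y_i\geq y_\ell\ \text{ if }s_i=\ov.
\]
\end{lemma}

\begin{proof}
The endpoints share a block of $\P^y$ exactly when they share a block $S$ of $\P$ and $y_\ell=y_r$. Assume this. At an interior node outside $S$, the preorders $\P$ and $\P^y$ prescribe the same letter. At an interior node $i\in S$, the preorder $\P^y$ prescribes $\un$ if $y_i<y_\ell$, prescribes $\ov$ if $y_i>y_\ell$, and otherwise imposes no condition.
\end{proof}

\subsection{ppo-reduction and ppo-admissible sequences}

\begin{definition}\label{def:reduction}
Let $\gamma\in\arc_\P$ have block $S$. Partition $S$ into the sets
\begin{align*}
U&=\{r\}\cup\{i\in S\mid i<\ell\}\cup\{i\in S\mid \ell<i<r,\ s_i=\un\},\\
L&=\{\ell\}\cup\{i\in S\mid i>r\}\cup\{i\in S\mid \ell<i<r,\ s_i=\ov\}.
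\end{align*}
The \emph{ppo-reduction} $\J_\P(\gamma)$ is the refinement of $\P$ by the indicator function of $L$.
\end{definition}

Explicitly, $S$ is replaced by $U$ and $L$, we have $U\prec L$ if these overlap, and every other overlapping pair inherits its order from $\P$. This is \cite[Definition~3.2.1]{hanson}.

\begin{definition}\label{def:sequence}
A sequence of arcs $(\gamma_k,\ldots,\gamma_1)$ is \emph{$\P$-admissible} if it is empty, or if $\gamma_1\in\arc_\P$ and $(\gamma_k,\ldots,\gamma_2)$ is $\J_\P(\gamma_1)$-admissible. It is \emph{ppo-admissible} if it is $\{[n]\}$-admissible.
\end{definition}

\subsection{Cover relations}

The next result is not used in the later sections.

\begin{theorem}[Theorem~\ref{thm:A}]\label{thm:covers}
If $\Q$ covers $\P$, then there is a unique $\gamma\in\arc_\Q$ with $\P=\J_\Q(\gamma)$. It satisfies $\Psi(\Q)=\Psi(\P)\cap\Sigma(\gamma)$.
\end{theorem}

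\begin{proof}
For a block $S$ of $\Q$, the map $\gamma\mapsto(U,L)$ is a bijection from the admissible arcs with block $S$ to the ordered partitions $S=U\sqcup L$ into nonempty sets with $\min L<\max U$. Its inverse takes $\ell=\min L$ and $r=\max U$, and puts $\un$ at the interior nodes in $U$ and $\ov$ at those in $L$.

(Existence): If $\P$ and $\Q$ had the same blocks, they would order overlapping pairs in the same way and so be equal. Hence some block $S$ of $\Q$ contains several blocks of $\P$. Let $U$ be $\preceq_\P$-minimal among these, and let $L=S\setminus U$. If $U$ and $L$ do not overlap, exchange their names if necessary so that $L$ lies to the left of $U$. Then $\min L<\max U$, so $(U,L)$ comes from an arc $\gamma\in\arc_\Q$.

Let $T\prec_\P T'$ be overlapping blocks. The blocks of $\J_\Q(\gamma)$ containing them are equal or overlap. If they lie in different blocks of $\Q$, they are ordered correctly because $\P\leq\Q$. If they are $U$ and $L$ in some order, then no exchange was made, and minimality gives $T=U$. Thus $\P\leq\J_\Q(\gamma)<\Q$, and so $\P=\J_\Q(\gamma)$.

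(Uniqueness): The blocks of $\P$ determine the unordered pair $\{U,L\}$. If these sets overlap, then $U$ is the smaller one under $\preceq_\P$. Otherwise $U$ is the one on the right.

(Cones): The inclusion $\subseteq$ follows from $\P\leq\Q$ and admissibility. Let $x\in\Psi(\P)\cap\Sigma(\gamma)$. Since $x_\ell=x_r$, the function $x$ is constant on $S$, hence on each block of $\Q$. The inequality for an overlapping pair of blocks of $\Q$ is supplied by $\Psi(\P)$, unless the pair consists of $S$ and a block $S'$ overlapping neither $U$ nor $L$. In that case $S'$ lies in the gap between $L$ and $U$. Its nodes are then interior to $\gamma$, and $\Sigma(\gamma)$ supplies the inequality.
\end{proof}

\section{Representation theory background}\label{sec:background}

We now turn to modules. Let $\Lambda$ be a finite-dimensional algebra over a field $K$. Modules are finite-dimensional and are considered up to isomorphism.

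A full subcategory $\W\subseteq\mods\Lambda$ is \emph{wide} if it is closed under kernels, cokernels, and extensions. It is then abelian, and closed under images and direct summands. Its \emph{rank} $\rk(\W)$ is its number of simple objects. A real-valued function $\theta$ on the objects of $\W$ is \emph{additive} if it is additive on short exact sequences. A module $Y\in\W$ is then \emph{$\theta$-semistable} if $\theta(Y)=0$ and $\theta(Z)\leq0$ for every submodule $Z\subseteq Y$ which lies in $\W$.

In Sections~\ref{sec:tau} and~\ref{sec:bricks}, $\W$ is a wide subcategory which is $K$-linearly equivalent to $\mods\Gamma$ for some finite-dimensional algebra $\Gamma$, and $\tau_\W$ is its Auslander--Reiten translation. The two theorems quoted there are the published statements applied to $\Gamma$.

\subsection{$\tau$-exceptional sequences}\label{sec:tau}

A module $M\in\W$ is \emph{$\tau_\W$-rigid} if $\Hom(M,\tau_\W M)=0$. Its \emph{$\tau$-perpendicular category} is
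\[
\J_\W(M)=\{Y\in\W\mid \Hom(M,Y)=0=\Hom(Y,\tau_\W M)\}.
\]

\begin{theorem}[{\cite[Theorem~3.8]{jasso}, \cite[Theorem~4.12]{DIRRT}}]\label{thm:jasso}
If $M$ is indecomposable and $\tau_\W$-rigid, then $\J_\W(M)$ is wide, is equivalent to the module category of a finite-dimensional algebra, and has rank $\rk(\W)-1$.
\end{theorem}

\begin{definition}\cite{BM}\label{def:tex}
A sequence $(M_k,\ldots,M_1)$ is \emph{$\tau$-exceptional in $\W$} if it is empty, or if $M_1$ is an indecomposable $\tau_\W$-rigid module and $(M_k,\ldots,M_2)$ is $\tau$-exceptional in $\J_\W(M_1)$. A $\tau$-exceptional sequence \emph{over $\Lambda$} is one in $\mods\Lambda$.
\end{definition}

\subsection{Bricks and stability}\label{sec:bricks}

A \emph{brick} is a module whose endomorphism ring is a division ring. For an indecomposable module $M$, put
\[
\beta(M)=M\Big/\sum_{g\in\rad\End(M)}\mathrm{im}(g).
\]
If $M\in\W$, this gives the same result whether it is computed in $\W$ or in $\mods\Lambda$.

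\begin{theorem}[{\cite[Theorems~4.1 and~4.2]{DIJ}}]\label{thm:DIJ}
If $\W$ contains finitely many bricks, then $\beta$ is a bijection from the indecomposable $\tau_\W$-rigid modules to the bricks in $\W$.
\end{theorem}

We assume from now on that $\Lambda$ has finitely many bricks. Applying $\beta$ to each term of a $\tau$-exceptional sequence gives, by definition, a \emph{brick-$\tau$-exceptional sequence} \cite{HT}.

The following facts are standard. Part (1) is from \cite{AR}, and part (3) is from \cite{BST,yurikusa}.

\begin{lemma}\label{lem:theta}
Let $M$ be indecomposable and $\tau_\W$-rigid, and let $X=\beta(M)$. For $Y\in\W$, put
\[
\theta(Y)=\dim\Hom(M,Y)-\dim\Hom(Y,\tau_\W M).
\]
\begin{enumerate}
\item The function $\theta$ is additive.
\item If $Y\in\W$ is a nonzero quotient of $M$, then $\theta(Y)>0$. In particular, $\theta(X)>0$.
\item The category $\J_\W(M)$ consists of the $\theta$-semistable modules in $\W$.
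\item If a brick $Y\in\W$ is a proper submodule of $X$, or has $X$ as a proper quotient, then $\theta(Y)\leq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take a minimal projective presentation $P_1\to P_0\to M\to0$ in $\W$. The map $\Hom(P_0,Y)\to\Hom(P_1,Y)$ has kernel $\Hom(M,Y)$. By the definition of $\tau_\W$ via the Nakayama functor, its cokernel is dual to $\Hom(Y,\tau_\W M)$. So $\theta(Y)=\dim\Hom(P_0,Y)-\dim\Hom(P_1,Y)$.

(2) We have $\Hom(M,Y)\neq0$, while $\Hom(Y,\tau_\W M)$ embeds in $\Hom(M,\tau_\W M)=0$.

(3) If $Y\in\J_\W(M)$, then $\theta(Y)=0$ and $\Hom(M,Z)=0$ for all $Z\subseteq Y$, so $Y$ is semistable. If $Y$ is semistable, then (2) shows that every map $M\to Y$ has zero image. Now $\theta(Y)=0$ gives $\Hom(Y,\tau_\W M)=0$.

(4) We show that $\Hom(M,Y)=0$. If not, then since $\rad\End(M)$ is nilpotent, some nonzero $f\colon M\to Y$ satisfies $fg=0$ for all $g\in\rad\End(M)$. It induces a nonzero map $X\to Y$. In the first case, $X\to Y\hookrightarrow X$ is nonzero and not surjective. In the second, $Y\twoheadrightarrow X\to Y$ is nonzero and not injective. Both are impossible, as $X$ and $Y$ are bricks.
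\end{proof}

\subsection{Preprojective algebras and gentle quotients}

Consider the quiver with vertices $1,\ldots,n$ and arrows $a_i\colon i\to i+1$ and $a_i^*\colon i+1\to i$ for $1\leq i<n$. The algebra $\Pi(A_n)$ is its path algebra modulo the relation $\sum_i a_ia_i^*=\sum_i a_i^*a_i$. The algebra $RA_n$ is its path algebra modulo all $a_ia_i^*$ and $a_i^*a_i$. We regard modules as representations.

The \emph{arc module} $X_\gamma$ has a copy of $K$ at each of the vertices $\ell+1,\ldots,r$ and is zero elsewhere. At an interior node $i$, the map $X_\gamma(i)\to X_\gamma(i+1)$ is the identity if $s_i=\un$, and the map $X_\gamma(i+1)\to X_\gamma(i)$ is the identity if $s_i=\ov$. All other arrows act as zero. (This is the orientation used in \cite[Definition~4.3.4 and Example~5.2.6]{hanson}.) Distinct arcs give nonisomorphic modules, and we write $\sigma(X_\gamma)=\gamma$.

\begin{proposition}[\cite{asai,BCZ}]\label{prop:bricks}
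The bricks over $\Pi(A_n)$, the bricks over $RA_n$, and the indecomposable $RA_n$-modules are all precisely the arc modules.
\end{proposition}

\begin{proof}
We recall the argument. An endomorphism of $X_\gamma$ acts by the same scalar at each vertex, so $X_\gamma$ is a brick. The algebra $RA_n$ is a string algebra, and a string cannot turn back along the line of vertices without a 2-cycle or a cancellation. So there are no bands and the string modules are the arc modules. By \cite{BR}, these are all the indecomposables. Finally, $z=\sum_i a_ia_i^*=\sum_i a_i^*a_i$ is central and nilpotent in $\Pi(A_n)$, so it annihilates every brick (compare \cite{EJR}), and $\Pi(A_n)/(z)=RA_n$.
\end{proof}

A submodule of $X_\gamma$ is given by a set of vertices closed under the nonzero arrows. Splitting this set into maximal intervals shows that it is a direct sum of submodules $X_{\gamma[a,b]}$, where
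\begin{equation}\label{eq:sub}
(a=\ell\ \text{ or }\ s_a=\un)\qquad\text{and}\qquad(b=r\ \text{ or }\ s_b=\ov).
\end{equation}
Each interior node $i$ gives an exact sequence
\begin{equation}\label{eq:cut}
\begin{aligned}
&0\to X_{\gamma[i,r]}\to X_\gamma\to X_{\gamma[\ell,i]}\to0&&\text{if }s_i=\un,\\
&0\to X_{\gamma[\ell,i]}\to X_\gamma\to X_{\gamma[i,r]}\to0&&\text{if }s_i=\ov.
\end{aligned}
\end{equation}

\section{The model for (brick-)$\tau$-exceptional sequences}\label{sec:models}

In this section we prove Theorem~\ref{thm:B}. Throughout, $\Lambda$ is either $RA_n$ or $\Pi(A_n)$.

\subsection{Wide subcategories and permutation preorders}

\begin{definition}\label{def:type}
A wide subcategory $\W\subseteq\mods\Lambda$ has \emph{type} $\P$ if its bricks are exactly the modules $X_\gamma$ with $\gamma\in\arc_\P$.
\end{definition}

By Proposition~\ref{prop:bricks}, the category $\mods\Lambda$ has type $\{[n]\}$.

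\begin{lemma}\label{lem:type}
Let $\W$ have type $\P$.
\begin{enumerate}
\item If $\gamma\in\arc_\P$ has block $S$, then every submodule of $X_\gamma$ lying in $\W$ is a direct sum of modules $X_{\gamma[a,b]}$ with $a,b\in S$ satisfying \eqref{eq:sub}.
\item We have $\rk(\W)=n+1-|\P|$.
\item For each additive function $\theta$ on $\W$, there is $y\in\R^{[n]}$ such that
\begin{equation}\label{eq:y}
\theta(X_\gamma)=y_\ell-y_r\qquad\text{for all }\gamma\in\arc_\P.
\end{equation}
The $\theta$-semistable bricks in $\W$ are the $X_\gamma$ with $\gamma\in\arc_{\P^y}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each summand $X_{\gamma[a,b]}$ lies in $\W$, so $a$ and $b$ share a block. If this block were not $S$, then $a$ and $b$ would be interior nodes with $s_a=s_b$, contradicting \eqref{eq:sub}.

(2) Simple objects of $\W$ are bricks. By (1) and \eqref{eq:cut}, the brick $X_\gamma$ is simple in $\W$ exactly when $\gamma$ has no interior node in its block. A block $S$ carries $|S|-1$ such admissible arcs, one for each pair of consecutive nodes of $S$.

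(3) Going through each block from left to right, choose $y$ so that \eqref{eq:y} holds for the arcs just described. Cutting at the interior nodes in the block by \eqref{eq:cut} then gives \eqref{eq:y} in general.

Let $\gamma\in\arc_\P$ have block $S$. If $X_\gamma$ is semistable, then $y_\ell=y_r$, and the submodules in \eqref{eq:cut} with $i\in S$ give the inequalities of Lemma~\ref{lem:refine}. Conversely, suppose that the conditions of that lemma hold. Then $\theta(X_\gamma)=0$, and each summand in (1) has $y_a\leq y_\ell\leq y_b$ by \eqref{eq:sub}. So $\theta(X_{\gamma[a,b]})\leq0$, and $X_\gamma$ is semistable.
\end{proof}

\subsection{$\tau$-exceptional sequences over $RA_n$ and $\Pi(A_n)$}

We can now compare the two reductions. The next result takes the place of \cite[Lemma~5.2.1]{hanson} and holds for both algebras.

\begin{proposition}\label{prop:reduction}
Let $\W$ have type $\P$ and be equivalent to the module category of a finite-dimensional algebra. Let $M$ be an indecomposable $\tau_\W$-rigid module with $\beta(M)=X_\gamma$. Then $\J_\W(M)$ has type $\J_\P(\gamma)$.
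\end{proposition}

\begin{proof}
Take $\theta$ as in Lemma~\ref{lem:theta} and $y$ as in Lemma~\ref{lem:type}(3). By part (3) of these two lemmas, $\J_\W(M)$ has type $\P^y$. We show that $\P^y=\J_\P(\gamma)$. Let $S=U\sqcup L$ be the block of $\gamma$, partitioned as in Definition~\ref{def:reduction}.

Since $\J_\W(M)$ has rank $\rk(\W)-1$, Lemma~\ref{lem:type}(2) gives $|\P^y|=|\P|+1$. Thus $y$ takes two values on one block of $\P$ and is constant on each of the others. As $y_\ell-y_r=\theta(X_\gamma)>0$, that block is $S$, and the two values are $y_r<y_\ell$.

Let $i\in U\setminus\{r\}$. We choose a $\P$-admissible arc $\rho$ from $i$ to $r$ as follows, using \eqref{eq:cut}.
\begin{itemize}
\item If $i>\ell$, then $s_i=\un$. Take $\rho=\gamma[i,r]$, so that $X_\rho$ is a proper submodule of $X_\gamma$.
\item If $i<\ell$, take $\rho$ with $\rho[\ell,r]=\gamma$ and with the letter $\ov$ at $\ell$. This is possible because the letters at nodes of $S$ can be chosen freely. Then $X_\gamma$ is a proper quotient of $X_\rho$.
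\end{itemize}
In both cases Lemma~\ref{lem:theta}(4) gives $y_i-y_r=\theta(X_\rho)\leq0$. Since $y_r$ is the smaller of the two values, $y_i=y_r$.

Now let $i\in L\setminus\{\ell\}$. If $i<r$, take $\rho=\gamma[\ell,i]$. If $i>r$, take a $\P$-admissible arc $\rho$ from $\ell$ to $i$ which extends $\gamma$ and has the letter $\un$ at $r$. Again $X_\rho$ is a proper submodule of $X_\gamma$ or has $X_\gamma$ as a proper quotient. So $y_\ell-y_i\leq0$, and hence $y_i=y_\ell$.

Therefore $y$ takes its smaller value on $U$ and its larger value on $L$, which means that $\P^y=\J_\P(\gamma)$.
\end{proof}

\begin{theorem}[Theorem~\ref{thm:B}]\label{thm:main}
For every $k$, applying $\sigma\circ\beta$ to each term is a bijection from the $\tau$-exceptional sequences of length $k$ over $\Lambda$ to the ppo-admissible sequences of length $k$. Consequently, $\sigma$ gives bijections from the brick-$\tau$-exceptional sequences over $\Pi(A_n)$, and from the $\tau$-exceptional sequences over $RA_n$, to the ppo-admissible sequences.
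\end{theorem}

\begin{proof}
Let $\W$ and $\P$ be as in Proposition~\ref{prop:reduction}. We show by induction on $k$ that $\sigma\circ\beta$ is a bijection from the $\tau$-exceptional sequences of length $k$ in $\W$ to the $\P$-admissible sequences of length $k$. The case $k=0$ is trivial.

Let $k\geq1$. By Theorem~\ref{thm:DIJ}, the map $\sigma\circ\beta$ matches the possible terms $M_1$ bijectively with the arcs $\gamma_1\in\arc_\P$. By Theorem~\ref{thm:jasso} and Proposition~\ref{prop:reduction}, the induction hypothesis applies to $\J_\W(M_1)$ and $\J_\P(\gamma_1)$. So for each $M_1$, the possible continuations $(M_k,\ldots,M_2)$ are matched bijectively with the possible continuations $(\gamma_k,\ldots,\gamma_2)$. This completes the induction.

Taking $\W=\mods\Lambda$ and $\P=\{[n]\}$ proves the first statement. The assertion about brick-$\tau$-exceptional sequences follows because $\sigma$ is injective. Over $RA_n$ every indecomposable module is a brick, so $\beta$ is the identity.
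\end{proof}

\begin{example}
Let $n=3$ and $\W=\mods\Lambda$, and write $S_1,S_2,S_3$ for the simple modules.
\begin{enumerate}
\item Let $\gamma$ run from $0$ to $3$ with $s_1=\ov$ and $s_2=\un$. Then $M$ is the projective cover of $S_2$. It has dimension $3$ over $RA_3$ and dimension $4$ over $\Pi(A_3)$. In both cases $\theta$ counts the composition factors $S_2$, so we may take $y=(1,1,0,0)$. The new blocks are $L=\{0,1\}$ and $U=\{2,3\}$, and the bricks in $\J_\W(M)$ are $S_1$ and $S_3$.
\item Let $\gamma$ run from $1$ to $2$. Then $M=S_2$, and $\theta$ takes the values $-1,1,-1$ on $S_1,S_2,S_3$. We may take $y=(0,1,0,1)$, which gives $U=\{0,2\}\prec L=\{1,3\}$. The bricks in $\J_\W(M)$ are the two uniserial modules of length two with top $S_2$.
\end{enumerate}
\end{example}

\begin{remark}
The first statement of Theorem~\ref{thm:main} uses nothing about $\Lambda$ except that its bricks are the arc modules. It therefore holds, with the same proof, for every finite-dimensional quotient of the path algebra with this property. Examples are the algebras $\Pi(A_n)/I$ with $I\subseteq(z)$.
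\end{remark}

\section*{Index of Notation}

\begin{center}\small
\begin{tabular}{lll}
\hline
Notation & Meaning & Location\\
\hline
$\ell$, $r$, $s_i$, $\gamma[a,b]$ & endpoints, letters, and restrictions of an arc & Section~\ref{sec:combinatorics}\\
$\Sigma(\gamma)$, $\Psi(\P)$ & shard and cone & Section~\ref{sec:combinatorics}\\
$\arc_\P$, $\P^y$ & admissible arcs and refinement & Section~\ref{sec:admissibility}\\
$U$, $L$, $\J_\P(\gamma)$ & ppo-reduction & Definition~\ref{def:reduction}\\
$\J_\W(M)$ & $\tau$-perpendicular category & Section~\ref{sec:tau}\\
$\beta(M)$, $\theta$ & brick and stability function of $M$ & Section~\ref{sec:bricks}\\
$X_\gamma$, $\sigma$ & module of an arc and arc of a brick & before Proposition~\ref{prop:bricks}\\
\hline
\end{tabular}
\end{center}

\end{document}
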